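\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the index theorem\\ for holomorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

If a holomorphic self-map $f$ of an $n$-dimensional complex manifold $M$ fixes every point of a compact hypersurface $S$, then, under suitable hypotheses, the self-intersection number of $S$ is a sum of local contributions from the singularities of $S$ and of $f$. This is the main index theorem of Abate, Bracci and Tovena \cite{ABT1}. The purpose of this note is to prove it, in the same generality and with the same residues, by a short and elementary argument.

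The theorem is a discrete counterpart of the Camacho-Sad formula \cite{CS}. For smooth curves in surfaces it is due to Abate \cite{A}, who used it to extend the Leau-Fatou flower theorem to two variables; singular curves were treated in \cite{BT} (see also \cite{Br}). In arbitrary dimension the proof in \cite{ABT1} has three stages. A twisted vector field $X$ on $S$, obtained from the leading term of $f-\id$, is extended locally off $S$, and the extensions are compared under changes of coordinates. Lie brackets with these extensions are then shown to define a partial holomorphic connection on the normal bundle $N_S$. Finally, the \v Cech-de Rham localization theory of Lehmann and Suwa \cite{LS}, \cite{Su} is applied. Arcangeli \cite{Ar} follows the same plan for pairs of maps. The later proof in \cite{ABT2}, which covers foliations too, constructs the connection from a morphism into an Atiyah-type sheaf and keeps the last stage.

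Our idea is to look instead for \emph{equations of $S$ that $f$ preserves}. Let $\I$ be the ideal sheaf of $S$ and $\nu$ the order of contact of $f$ with $S$, and suppose first that $f$ is tangential. This means that $l\circ f\equiv l \pmod{\I^{\nu+1}}$ for every local equation $l$ of $S$. Near a point where $X\ne0$ we can choose $l$ so that the congruence holds modulo $\I^{\nu+2}$. If $l$ and $al$ both have this property, then $a\circ f\equiv a\pmod{\I^{\nu+1}}$, which says exactly that $a|_S$ is a first integral of $X$. Away from the singularities, therefore, $N_S$ has transition functions depending locally on only $n-2$ variables, and the $(n-1)$-st power of a Chern form built from them vanishes.

The Chern number thus breaks into pieces concentrated near the singularities. The choices made near different singularities are unrelated, while the total is fixed; so each piece is independent of all choices. When $f$ is not tangential, the same argument works once the normal part of $f-\id$ has been set aside. In this way we obtain the following statement (see Theorem~\ref{main}; the terminology is recalled in \S1).

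\begin{theorem}[{\cite[Theorems 0.1 and 6.2]{ABT1}}]\label{zero}
Let $M$ be a complex manifold of dimension $n$, let $S\subset M$ be a compact, globally irreducible hypersurface, not necessarily smooth, and let $f\not\equiv\id_M$ be a holomorphic self-map of $M$ fixing $S$ pointwise. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $f$ is tangential, and $X=X_f$;
\item[\rm(b)] $S^0=S\setminus(\Sing(S)\cup\Sing(f))$ is comfortably embedded in $M$, and $X$ is $H_{\sigma,f}$ or $H^1_{\sigma,f}$ according as $\nu>1$ or $\nu=1$.
\end{itemize}
Suppose also that $X\not\equiv0$, and let $\Sigma_\lambda$ be the connected components of $\Sing(S)\cup\Sing(X)$. Then each $\Sigma_\lambda$ carries a residue $\Res(X,S,\Sigma_\lambda)\in\C$, determined by the data in an arbitrarily small neighborhood of $\Sigma_\lambda$, and
\[
\sum_\lambda\Res(X,S,\Sigma_\lambda)=\int_Sc_1^{n-1}([S]),
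\]
where $[S]$ is the line bundle of the divisor $S$.
\end{theorem}

The proof occupies \S\S1--3 and quotes no result from the papers above. It uses Taylor's formula, the straightening of a nonvanishing vector field, partitions of unity, and the fact that the right-hand side can be computed with any Chern form. In \S4 we check that our residues are those of \cite{ABT1}, and compute them at isolated points by a single formula valid in all cases. In \S5 a blow-up gives the companion statement in higher codimension.

\begin{theorem}[{\cite[Theorems 0.2 and 7.2]{ABT1}}]\label{zerotwo}
Let $S\subset M$ be a compact connected submanifold of codimension $m$, with $1<m<n$, fixed pointwise by $f\not\equiv\id_M$. Suppose that $df$ induces the identity on $N_S$. Let $\pi\colon E_S\to S$ be the exceptional divisor of the blow-up of $M$ along $S$, and $\Sigma_\lambda\subset E_S$ the connected components of the set of singular directions of $f$. Then there are residues, determined by $f$ and $S$ near $\Sigma_\lambda$, with
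\[
\sum_\lambda\Res(f,S,\Sigma_\lambda)=\int_S\pi_*c_1^{n-1}([E_S]).
\]
\end{theorem}

Several ingredients have a history. The definitions in \S1 come from \cite{ABT1}. The function $h_l$ of \S2 occurs in the residue formulas of \cite{A}, \cite{BT} and \cite{ABT1}, and its transformation rule appears in \cite[(4.2), (4.9), (4.10)]{ABT1} as a step in comparing the extensions of $X$. Our invariant equations correspond to the parallel frames of the connection constructed there. Lemma~\ref{vanish} is the simplest instance of Bott's vanishing argument \cite{Bo}, and representing residues by compactly supported forms goes back to Baum and Bott \cite{BB}. What is offered here is the shortcut: one product formula yields the invariant equations, and one gluing yields both the index formula and the fact that the residues are well defined. We do not treat the theorems of Baum-Bott and Lehmann-Suwa type also proved in \cite{ABT1}.

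\section{The canonical sections}

Until \S5, let $M$, $S$ and $f$ be as in Theorem~\ref{zero}; it is enough that $f$ be defined near $S$. The regular part $S'$ of $S$ is connected. By an \emph{equation} we mean a local generator of $\I$; away from $S$, the constant $1$ is an equation.

Let $z^1,\dots,z^n$ be coordinates near a point of $S'$. By Taylor's formula, $\varphi\circ f-\varphi$ lies in the ideal generated by the functions $z^j\circ f-z^j$, for every holomorphic germ $\varphi$. Hence the least order of vanishing of these $n$ functions along $S$ does not depend on the coordinates. It is locally constant on $S'$, and so equals a constant $\nu\ge1$, the \emph{order of contact}. Given an equation $l$, put
\begin{equation}\label{D}
D_l\varphi=\frac{\varphi\circ f-\varphi}{l^\nu}\bigg|_S .
\end{equation}
Taylor's formula also gives $D_l\varphi=\sum_j(D_lz^j)\,\de\varphi/\de z^j|_S$. So $D_l$ is a vector field of $M$ along $S'$, and clearly $D_{al}=a^{-\nu}D_l$ for every unit $a$.

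\begin{defi}
The \emph{canonical section} is $X_f=D_l\otimes(dl)^{\otimes\nu}$, and $\Sing(f)$ is its zero set. The map $f$ is \emph{tangential} if $D_l$ is tangent to $S$, that is, if $l\circ f-l\in\I^{\nu+1}$.
\end{defi}

The differential of $f$ acts on the normal bundle as multiplication by $\kappa=(l\circ f/l)|_S$. Note that $\kappa=1$ if $f$ is tangential or if $\nu>1$.

\begin{defi}
The manifold $S^0=S'\setminus\Sing(f)$ is \emph{comfortably embedded} if it is covered by charts $(t,x)=(t,x^1,\dots,x^{n-1})$ of $M$, with $S=\{t=0\}$, any two of which satisfy
\begin{equation}\label{comf}
\frac{\de\hat x}{\de t}\bigg|_S=0,\qquad\frac{\de^2\hat t}{\de t^2}\bigg|_S=0 .
\end{equation}
\end{defi}

In case (b) we fix such an atlas. By the first condition, the line spanned by $\de/\de t|_S$ does not depend on the chart; this is the splitting $\sigma$. If $v_l$ is the projection of $D_l$ to $TS^0$ along that line, then by definition
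\[
H_{\sigma,f}=v_l\otimes(dl)^{\otimes\nu},\qquad H^1_{\sigma,f}=\kappa\,H_{\sigma,f}\quad(\text{for }\nu=1).
\]

\begin{defi}
In case (b), a holomorphic function $\varphi$ is \emph{basic} if $\de\varphi/\de t|_S=0$, and an equation $l$ is \emph{admissible} if $l/t$ is basic. In case (a), all functions are called basic and all equations admissible.
\end{defi}

Products of basic functions and inverses of basic units are basic. The second condition in \eqref{comf} says that $\hat t/t$ is basic. Hence admissibility does not depend on the chart, and the quotient of two admissible equations is basic. Every holomorphic germ on $S^0$ has a basic extension, which in case (b) is unique modulo $\I^2$.

We can now treat the two cases together. Write $X=X_l\otimes(dl)^{\otimes\nu}$, so that $X_l=D_l$ in case~(a) and $X_l=\kappa v_l$ in case (b). Then $X_l$ is a holomorphic vector field on $S^0$, and
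\begin{equation}\label{XD}
X_{al}=a^{-\nu}X_l,\qquad X_l(\varphi)=\kappa\,D_l\varphi\quad\text{for basic }\varphi .
\end{equation}
Let $S^*$ be the open subset of $S^0$ where $X\neq0$. Its complement $\Sigma=S\setminus S^*$ is the compact set $\Sing(S)\cup\Sing(X)$; the zeros of $X_f$ count as zeros of its projections.

\section{Invariant equations}

Let $l$ be an admissible equation near a point of $S^0$. Since $l\circ f-l\in\I^\nu$, we can write
\begin{equation}\label{h}
\frac{l\circ f}{l}\equiv1+b\,l^{\nu-1}+h_l\,l^\nu\pmod{\I^{\nu+1}},
\end{equation}
where $h_l$ is a holomorphic function on $S$, and $b$ is zero in case (a) and basic in case (b). These conditions determine $h_l$. Indeed, in case (b) the function $b$ must be a basic extension of $D_ll$, so it is unique modulo $\I^2$.

The next lemma is the only computation involving $f$ that the proof requires.

\begin{lemma}\label{rule}
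If $l$ and $al$ are admissible, then on $S$
\[
a^\nu h_{al}=h_l+\frac{X_l(a)}{a}.
\]
\end{lemma}

\begin{proof}
By \eqref{D} we have $(a\circ f)/a\equiv1+l^\nu D_l(a)/a$ modulo $\I^{\nu+1}$. Moreover $l\circ f/l$ restricts to $\kappa$ on $S$, and $\kappa D_l(a)=X_l(a)$ because $a$ is basic. Therefore, modulo $\I^{\nu+1}$,
\begin{align*}
\frac{(al)\circ f}{al}=\frac{l\circ f}{l}\cdot\frac{a\circ f}{a}
&\equiv\frac{l\circ f}{l}+\frac{X_l(a)}{a}\,l^\nu\\
&\equiv1+(ba^{1-\nu})(al)^{\nu-1}+a^{-\nu}\Bigl(h_l+\frac{X_l(a)}{a}\Bigr)(al)^\nu .
\end{align*}
Since $ba^{1-\nu}$ is zero in case (a) and basic in case (b), this is the expansion \eqref{h} for $al$.
\end{proof}

\begin{defi}
An equation $l$ is \emph{invariant} if it is admissible and $h_l\equiv0$. In case (a) this simply means that $l\circ f\equiv l\pmod{\I^{\nu+2}}$.
\end{defi}

\begin{prop}\label{inv}
{\rm(i)} There is an invariant equation near every point of $S^*$.

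{\rm(ii)} If $l$ and $al$ are both invariant, then $X_l(a)=0$.
\end{prop}

\begin{proof}
Part (ii) is immediate from Lemma~\ref{rule}. For (i), take any admissible $l$. As $X_l$ does not vanish, there are local coordinates on $S$ in which $X_l=\de/\de x^1$. Integrating in $x^1$ gives a holomorphic $\varphi$ with $X_l(\varphi)=-h_l$. If $a$ is a basic extension of $e^\varphi$, then $al$ is admissible, and $h_{al}=0$ by Lemma~\ref{rule}.
\end{proof}

\section{The index theorem for hypersurfaces}

We first recall how the right-hand side in Theorem~\ref{zero} is computed. A \emph{logarithmic form} on an open set $W\subset M$ is a smooth $(1,0)$-form $\psi$ on $W\setminus S$ such that
\[
\theta_l=\psi-\frac{dl}{l}
\]
extends smoothly across $S$ for every equation $l$. Since $\theta_{al}=\theta_l-da/a$, the $\theta_l$ are the local forms of a connection on $[S]|_W$. Its Chern form is $c(\psi)=\frac{i}{2\pi}d\theta_l$. In particular, when $W=M$,
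\begin{equation}\label{CW}
\int_Sc(\psi)^{n-1}=\int_Sc_1^{n-1}([S]).
\end{equation}
As usual, integrals over $S$ are taken over $S'$; by Lelong's theorem they converge and obey Stokes' formula \cite[Ch.~0, \S2]{GH}.

\begin{defi}
A logarithmic form is \emph{adapted} at $p\in S^*$ if $\theta_l(X_l)$ vanishes at $p$, where $l$ is an invariant equation near $p$.
\end{defi}

By Proposition~\ref{inv} such an $l$ exists, and its choice does not matter. The form $dl/l$ is adapted wherever $l$ is invariant. If $\{\rho_\alpha\}$ is a partition of unity and the $\psi_\alpha$ are logarithmic, then $\sum\rho_\alpha\psi_\alpha$ is logarithmic, and it is adapted at $p$ provided all $\psi_\alpha$ with $\rho_\alpha(p)\ne0$ are. Patching forms $dl/l$, we therefore obtain a logarithmic form $\psi_M$ on $M$, and a logarithmic form $\psi_*$ on $M\setminus\Sigma$ which is adapted on all of $S^*$.

\begin{lemma}\label{vanish}
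If $\psi$ is adapted on an open subset of $S^*$, then the pull-back of $c(\psi)^{n-1}$ to that subset is zero.
\end{lemma}

\begin{proof}
Take an invariant $l$ and coordinates on $S$ with $X_l=\de/\de x^1$. On $S$ we have $\theta_l=\sum_{q=2}^{n-1}u_q\,dx^q$ with $u_q$ smooth, so $d\theta_l=\sum_{q=2}^{n-1}du_q\wedge dx^q$. Every term of $(d\theta_l)^{n-1}$ repeats one of the $n-2$ forms $dx^q$.
\end{proof}

\begin{defi}
Let $Z$ be an open and closed subset of $\Sigma$. A \emph{local model} at $Z$ is a logarithmic form $\psi$ on an open set $W\subset M$ with $W\cap\Sigma=Z$, which is adapted on $(S\cap W)\setminus K$ for some compact set $K$ with $Z\subset K\subset S\cap W$. We put
\begin{equation}\label{res}
\Res(X,S,Z)=\int_{S\cap W}c(\psi)^{n-1}=\int_Kc(\psi)^{n-1},
\end{equation}
the two integrals being equal by Lemma~\ref{vanish}.
\end{defi}

There is a local model on every open $W$ with $W\cap\Sigma=Z$. Indeed, choose $\chi\in C_c^\infty(W)$ equal to $1$ near $Z$, and take $\psi=\chi\psi_M+(1-\chi)\psi_*$ and $K=S\cap\supp\chi$.

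\begin{theorem}\label{main}
The number \eqref{res} does not depend on the local model. If $\Sigma$ is the disjoint union of finitely many compact sets $\Sigma_\lambda$, then
\begin{equation}\label{sum}
\sum_\lambda\Res(X,S,\Sigma_\lambda)=\int_Sc_1^{n-1}([S]).
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{sum} for any local models $(\psi_\lambda,W_\lambda,K_\lambda)$ whose compact sets $K_\lambda$ are pairwise disjoint. Choose functions $\chi_\lambda\in C_c^\infty(W_\lambda)$ with disjoint supports, with $\chi_\lambda=1$ near $K_\lambda$, and set
\[
\psi=\sum_\lambda\chi_\lambda\psi_\lambda+\Bigl(1-\sum_\lambda\chi_\lambda\Bigr)\psi_* .
\]
This is a logarithmic form on $M$. It equals $\psi_\lambda$ near $K_\lambda$, and it is adapted on $S\setminus\bigcup_\lambda K_\lambda$. By \eqref{CW} and Lemma~\ref{vanish},
\[
\int_Sc_1^{n-1}([S])=\int_Sc(\psi)^{n-1}=\sum_\lambda\int_{K_\lambda}c(\psi_\lambda)^{n-1}.
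\]

Now take two local models at $Z$, with compact sets $K$ and $K'$. Choose a model at $\Sigma\setminus Z$ on an open set disjoint from $K\cup K'$. The formula just proved applies to this model together with either of the given two. So the two give the same value in \eqref{res}.
\end{proof}

The set $W$ may be taken arbitrarily small, and the notion of a local model involves only $[S]$, $X_l$ and $h_l$ on $W$. Hence the residues are local, and Theorem~\ref{zero} is proved.

\begin{remark}
In case (a) the set $\Sigma$ is analytic, so it has finitely many components. In case (b) the splitting is given only over $S^0$, and zeros of $X$ might accumulate at $S\setminus S^0$. Finiteness is then implicit in the statement of Theorem~\ref{zero}: in \cite[\S6]{ABT1} each component is enclosed in an open set meeting no other. Theorem~\ref{main} holds without this assumption.
\end{remark}

\begin{remark}
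In \cite{ABT1} the residues are said to depend on the local behavior of $X$ and $[S]$. As in Theorems 6.1 and 6.5 there, this includes the action of $X$ on the normal bundle, that is, the functions $h_l$. No stricter reading is possible. When $n=2$ and $\nu=1$, every simple zero of $X$ takes the form $x\,\de/\de x\otimes dt$ after rescaling $t$. But the map $(t,x)\mapsto(t,e^tx)$ of $\C\times\PP^1$ has two such zeros and $S\cdot S=0$, whereas the blow-up of a generic germ tangent to the identity has three and $S\cdot S=-1$.
\end{remark}

\section{Computation of the residues}

For computations it is convenient to use equations that are not invariant. If $l$ is admissible and $al$ is invariant, then $X_l(a)/a=-h_l$ by Lemma~\ref{rule}. Since $\theta_{al}=\theta_l-da/a$, a logarithmic form is adapted exactly where
\begin{equation}\label{adapt}
\theta_l(X_l)=-h_l .
\end{equation}
If $l$ is not admissible, define $h_l=h_{al}$, where $al$ is admissible and $a|_S=1$. By Lemma~\ref{rule} this does not depend on $a$. The criterion \eqref{adapt} remains valid, because $da$ pulls back to zero on $S$.

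\begin{remark}
Our residues coincide with those of \cite{ABT1}. The function $h_t$ is the one denoted there by $h^1|_S$. By \cite[(5.6), (5.7)]{ABT1}, the connections induced by the action constructed there are the $(1,0)$-connections satisfying \eqref{adapt}. In \cite[(6.1)]{ABT1} the residue is the integral of $c_1^{n-1}$ of an arbitrary connection $D^\lambda$ over a neighborhood $R_\lambda$ of $\Sigma_\lambda$ in $S$, corrected by a boundary term comparing $D^\lambda$ with an induced connection $D^0$. Let $D^\lambda$ come from a local model with $K$ in the interior of $R_\lambda$. Then $D^0$ may be taken equal to $D^\lambda$ near $\de R_\lambda$. The boundary term disappears, and \eqref{res} remains.
\end{remark}

\begin{prop}\label{formula}
Let $p$ be an isolated point of $\Sigma$, possibly singular for $S$. Let $l$ be an equation near $p$, and $\eta$ a smooth $(1,0)$-form on a punctured neighborhood of $p$ in $S$ with $\eta(X_l)=1$. If $B$ is a small coordinate ball centered at $p$, with $\de B$ transversal to $S$, then
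\[
\Res(X,S,\{p\})=\frac1{(2\pi i)^{n-1}}\int_{S\cap\de B}h_l^{n-1}\,\eta\wedge(d\eta)^{n-2}.
\]
\end{prop}

\begin{proof}
Choose a smooth $(1,0)$-form $\theta$ near $\overline B$ whose pull-back to $S$ is $-h_l\eta$ outside a smaller ball. By \eqref{adapt}, $dl/l+\theta$ is a local model at $\{p\}$. By Stokes' formula the residue is $(\frac i{2\pi})^{n-1}\int_{S\cap\de B}\theta\wedge(d\theta)^{n-2}$. Since $\eta\wedge\eta=0$, the integrand equals $(-h_l)^{n-1}\eta\wedge(d\eta)^{n-2}$.
\end{proof}

Given coordinates $w^1,\dots,w^n$ near $p$, one can always take $\eta=\sum_j\overline{G^j}\,dw^j/\sum_j|G^j|^2$ with $G^j=X_l(w^j)$. Two special cases give familiar formulas.

\begin{example}
Let $p$ be a smooth point of $S$, and in case (b) suppose that the comfortable atlas covers $p$. Write $X_t=\sum_qX^q\,\de/\de x^q$ and take $\eta=\sum_q\overline{X^q}\,dx^q/\sum_q|X^q|^2$. The integral in Proposition~\ref{formula} is then the Bochner-Martinelli expression for a Grothendieck residue \cite[Ch.~5, \S1]{GH}, so
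\[
\Res(X,S,\{p\})=\frac1{(2\pi i)^{n-1}}\int_\Gamma\frac{h_t^{n-1}\,dx^1\wedge\dots\wedge dx^{n-1}}{X^1\cdots X^{n-1}},
\]
where $\Gamma=\{|X^1|=\dots=|X^{n-1}|=\varepsilon\}$ is oriented by $d\arg X^1\wedge\dots\wedge d\arg X^{n-1}$. This is \cite[Theorem 6.5(i), (ii)]{ABT1}.
\end{example}

\begin{example}
Let $n=2$, let $f$ be tangential, and let $w$ be a holomorphic function near $p$ which is nonconstant on each branch of $S$. Taking $\eta=dw/X_l(w)$ gives the index of \cite{BT}:
\[
\Res(X,S,\{p\})=\frac1{2\pi i}\int_{S\cap\de B}\frac{l\circ f-l}{l\,(w\circ f-w)}\,dw .
\]
\end{example}

\section{The index theorem in higher codimension}

Let $S$ and $f$ now be as in Theorem~\ref{zerotwo}, and use coordinates $(y,x)\in\C^m\times\C^{n-m}$ with $S=\{y=0\}$. Let $k$ be the largest integer such that $\varphi\circ f-\varphi$ lies in $\I^k$ for all $\varphi$, and in $\I^{k+1}$ for all $\varphi\in\I$. The hypothesis on $df$ says that $k\ge1$. We have
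\[
y\circ f=y+P(y,x)+O(|y|^{k+2}),\qquad x\circ f=x+Q(y,x)+O(|y|^{k+1}),
\]
with $P$ and $Q$ homogeneous in $y$ of degrees $k+1$ and $k$. A direction $[y]$ over the point $x$ is \emph{singular} if $Q(y,x)=0$ and $P(y,x)\wedge y=0$. This agrees with \cite[Definition 7.1]{ABT1}: there $k=\nu$ if $f$ is tangential, and otherwise $k=\nu-1$ and $Q=0$.

\begin{proof}[Proof of Theorem~\ref{zerotwo}]
In the chart $y=t\,(1,w^2,\dots,w^m)$ of the blow-up, where $E_S=\{t=0\}$, the map $f$ lifts to a holomorphic map $\tilde f$ satisfying, modulo $t^{k+1}$,
\[
t\circ\tilde f\equiv t,\qquad w^s\circ\tilde f\equiv w^s+t^k(P^s-w^sP^1),\qquad x\circ\tilde f\equiv x+t^kQ .
\]
Here $P$ and $Q$ are evaluated at $((1,w),x)$, and the other charts are analogous. If every direction is singular, the only component is $E_S$, and we assign to it the whole integral. Otherwise $\tilde f$ is tangential along $E_S$, with order of contact $k$, and the zeros of $X_{\tilde f}$ are exactly the singular directions. Theorem~\ref{zero}(a) then provides local residues with sum $\int_{E_S}c_1^{n-1}([E_S])$, which equals $\int_S\pi_*c_1^{n-1}([E_S])$ by integration along the fibers.
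\end{proof}

\begin{thebibliography}{ABT2}

\bibitem[A]{A} M. Abate, The residual index and the dynamics of holomorphic maps tangent to the identity, \emph{Duke Math. J.} \textbf{107} (2001), 173--207.

\bibitem[ABT1]{ABT1} M. Abate, F. Bracci and F. Tovena, Index theorems for holomorphic self-maps, \emph{Ann. of Math.} \textbf{159} (2004), 819--864.

\bibitem[ABT2]{ABT2} M. Abate, F. Bracci and F. Tovena, Index theorems for holomorphic maps and foliations, \emph{Indiana Univ. Math. J.} \textbf{57} (2008), 2999--3048.

\bibitem[Ar]{Ar} P. Arcangeli, Index theorems for couples of holomorphic self-maps, arXiv:1604.01569.

\bibitem[BB]{BB} P. Baum and R. Bott, Singularities of holomorphic foliations, \emph{J. Differential Geom.} \textbf{7} (1972), 279--342.

\bibitem[Bo]{Bo} R. Bott, On a topological obstruction to integrability, in \emph{Global Analysis}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

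\bibitem[Br]{Br} F. Bracci, The dynamics of holomorphic maps near curves of fixed points, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{2} (2003), 493--520.

\bibitem[BT]{BT} F. Bracci and F. Tovena, Residual indices of holomorphic maps relative to singular curves of fixed points on surfaces, \emph{Math. Z.} \textbf{242} (2002), 481--490.

\bibitem[CS]{CS} C. Camacho and P. Sad, Invariant varieties through singularities of holomorphic vector fields, \emph{Ann. of Math.} \textbf{115} (1982), 579--595.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[LS]{LS} D. Lehmann and T. Suwa, Residues of holomorphic vector fields relative to singular invariant subvarieties, \emph{J. Differential Geom.} \textbf{42} (1995), 165--192.

\bibitem[Su]{Su} T. Suwa, \emph{Indices of Vector Fields and Residues of Singular Holomorphic Foliations}, Hermann, Paris, 1998.

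\end{thebibliography}

\end{document}
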